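\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{proof}{\noindent{\sl Proof}\ }{ $\diamondsuit$\par\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Wb}{\overline W}
\newcommand{\cb}{\overline\chi}
\newcommand{\bij}{\mathrm{bij}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\begin{document}
\title{On Class Groups and L-Functions of Cyclotomic Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite field $\F_q$ of characteristic $p$. A character of a cyclotomic function field of prime conductor determines a component of the $p$-part of the divisor class group, a component of the $p$-part of the ideal class group, and a factor of its L-function. We determine all the possibilities for the two groups and the degree of this factor. We also show that Goss's conjecture on magic numbers fails for every $q\geq 5$, although the cyclicity it predicts always holds.
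\end{abstract}

Fix a prime power $q=p^s$. Let $K_P$ be the cyclotomic function field attached to a prime $P$ of $\F_q[T]$. A non-trivial character $\chi$ of its Galois group has three invariants: the components $Cl^0(K_P)_p(\chi)$ and $Cl(O_{K_P})_p(\chi)$ of the divisor and ideal class groups, and the degree of the factor $g(X,\cb)$ of $L(X,\cb)$ whose reciprocal roots are congruent to one. For even $\chi$, the first group is cyclic if the second is trivial, and also if $\deg_Xg(X,\cb)\leq 1$ (\cite{GOS}, chapter 8).

Angl\`es proved that the first of these two criteria does not imply the second when $p\neq 2$ and $p\nmid s$ (\cite{ANG}, Proposition 3.4). With the same Artin-Schreier base change, Angl\`es and Taelman \cite{AT} obtained non-cyclic components from certain congruences, which they checked in examples for $q=3,4$. Recently Niedbala Giraudin \cite{NG1} found, for $q=p\geq 5$ and $P=T^p-T-a$, characters with $Cl(O_{K_P})_p(\chi)=\{0\}$ for which $g(X,\cb)$ has any degree up to $p-2$.

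Three relations between the invariants are well known:\par
\noindent - $Cl(O_{K_P})_p(\chi)$ is the quotient of $Cl^0(K_P)_p(\chi)$ by a cyclic submodule, which is trivial if $\chi$ is odd,\par
\noindent - $Cl^0(K_P)_p(\chi)$ can be generated by $\deg_Xg(X,\cb)$ elements,\par
\noindent - $Cl^0(K_P)_p(\chi)$ is trivial only if $g(X,\cb)=1$.\par
\noindent Our main result is that there are no others. {\it For every $q$, and every prescribed restriction of $\chi$ to $\F_q^*$, each triple allowed by these relations occurs for infinitely many primes $P$} (Theorem \ref{main}). In fact the whole Iwasawa module of $\chi$ can be prescribed modulo any power of $p$ (Theorem \ref{iwasawa}).

The examples of \cite{NG1} disprove, for $q=p\geq5$, Goss's conjecture that $\deg_Xg(X,\omega_P^i)\leq 1$ for $q$-magic $i$. We disprove it for every $q\geq 5$, and show that this degree is unbounded in each characteristic as $q$ varies (Proposition \ref{goss}). We do not decide the conjecture for $q=2,3,4$. On the positive side, $Cl^0(K_P)_p(\omega_P^{-i})$ is cyclic and $g(X,\omega_P^i)$ has simple roots for all $q$-magic $i$ (Proposition \ref{magic}). This removes the hypothesis $i\equiv0\pmod{q-1}$ from \cite{ANG}, Proposition 5.1.

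To prove the main result we describe a character by a polynomial and its class groups by a matrix. We start from one character whose class group has large rank, deform its polynomial into an Eisenstein polynomial with the required matrix, and specialize. Matrices of this kind go back to Dwork and Anderson \cite{AND}. They are used in \cite{GL} for the L-functions of twisted Carlitz modules, for which see also \cite{NG2}. The idea of treating the roots of the conductor as variables comes from Pellarin's L-series \cite{PEL}.

\section{Notations}

We write $A=\F_q[T]$ and $k=\F_q(T)$, and primes of $A$ are taken monic. Finite fields are viewed inside a fixed algebraic closure $\Fb$. Let $\Wb$ be the ring of Witt vectors of $\Fb$, and let $[\,\cdot\,]$ denote Teichm\"uller representatives.

Let $P$ be a prime of degree $d$. We identify $\Delta=\mathrm{Gal}(K_P/k)$ with $(A/PA)^*$, so that the Frobenius at a prime $Q\neq P$ is the class of $Q$. The inertia group at $P$ is $\Delta$, and the inertia and decomposition groups at $\infty$ are $\F_q^*$. We use:\par
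\noindent - $W=\Z_p[\mu_{q^d-1}]\subset\Wb$, where the characters of $\Delta$ take their values,\par
\noindent - $\omega_P$: the character $a\mapsto[a(\theta)]$, for a chosen root $\theta$ of $P$,\par
\noindent - $Cl^0(K_P)$: the group of divisor classes of degree zero,\par
\noindent - $Cl(O_{K_P})$: the class group of the integral closure of $A$ in $K_P$,\par
\noindent - $M_p(\chi)$: the part of $M\otimes W$ on which $\Delta$ acts through $\chi$,\par
\noindent - $T_p$: the $p$-adic Tate module of the group of $\Fb$-points of the jacobian of $K_P$, and $\gamma$ the Frobenius of $\F_q$ acting on it,\par
\noindent - $Y$: the largest direct summand of $T_p$ on which $\gamma-1$ is topologically nilpotent.\par
\noindent The $\chi$-parts of $T_p\otimes_{\Z_p}W$ and $Y\otimes_{\Z_p}W$ are written $T_p(\chi)$ and $Y(\chi)$. The {\it rank} of a finite module is its minimal number of generators. We say that $\chi$ has {\it type} $c\in\Z/(q-1)\Z$ if $\cb(\alpha)=[\alpha]^c$ for $\alpha\in\F_q^*$. It is {\it even} if $c=0$ and {\it odd} otherwise.

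Let $\chi\neq1$. If $L(X,\chi)=\prod_j(1-\alpha_jX)$ is its Artin L-function, then $g(X,\chi)$ is the product of the factors with $v_p(\alpha_j-1)>0$. By \cite{ANG}, Lemma 4.1 and Proposition 4.2:
\begin{equation}\label{Y}
Y(\chi)\simeq W^{\deg_Xg(X,\cb)},\qquad Y(\chi)/(\gamma-1)Y(\chi)\simeq Cl^0(K_P)_p(\chi).
\end{equation}
With Nakayama's Lemma this gives the last two relations of the introduction. The first holds because $\Delta/\F_q^*$ permutes the places above $\infty$ transitively.

We will use Chebotarev's Theorem (\cite{SER}, Theorem 7) in the following form. Let $B$ be an infinite finitely generated domain over $\F_q$, and let $f\in B[t]$ be monic and separable of degree $N$. If the Galois group of $f$ over the fraction field of $B$ contains an $N$-cycle, then $f$ is irreducible modulo infinitely many maximal ideals of $B$.

\section{Class Groups and Frobenius Matrices}

Let $\Lambda$ be a commutative ring, let $F\in\Lambda[t]$ be monic and non-constant, and put $m=\lfloor\deg F/(q-1)\rfloor$. Consider the $\Lambda$-linear operator on $\Lambda((1/t))$:
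$$\tau:\ y(t)\mapsto F(t)\,y(t^q).$$
It preserves $\Lambda[t]$, and it strictly lowers degrees on $t^{-m-1}\Lambda[[1/t]]$. Hence it acts on:
$$D(F)=\frac{\Lambda((1/t))}{\Lambda[t]+t^{-m-1}\Lambda[[1/t]]}=\bigoplus_{i=1}^m\Lambda t^{-i}.$$
Put $e=t^{-m}$ if $q-1$ divides $\deg F$, and $e=0$ otherwise. Then $\tau e=e$ in $D(F)$.

A finite $\Lambda[\tau]$-module $D$ is the direct sum of a submodule $D^{\bij}$ on which $\tau$ is bijective and a submodule on which $\tau$ is nilpotent. The projection onto $D^{\bij}$ is $\Pi=\lim_n\tau^{n!}$.

\begin{Lemma}\label{subst}
Assume that $\Lambda$ is finite and let $u$ be a power of $p$. The map $y(t)\mapsto y(t^u)$ embeds $D(F)$ in $D(F(t^u))$, respects $\tau$ and $e$, and identifies $D(F)^{\bij}$ with $D(F(t^u))^{\bij}$.
\end{Lemma}
\begin{proof}
We have $i\leq m$ if and only if $ui\leq u\deg F/(q-1)$, so the map is well defined and injective. It clearly respects $\tau$ and $e$. Its image contains that of $\tau^n$ when $u$ divides $q^n$.
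\end{proof}

Fix $\nu\geq1$. For an $\F_q$-algebra $B$, let $\WW(B)$ be the ring of Witt vectors of length $\nu$, with Verschiebung $V$.

\begin{Lemma}\label{lift}
Let $f\in B[t]$ be monic of degree $N$. There is a unique $\widetilde f\in\WW(B)[t]$ such that:
$$\widetilde f([t])=[f(t^{q^\nu})]\quad\text{in }\WW(B[t]).$$
It is monic of degree $q^\nu N$, and it depends functorially on $B$.
\end{Lemma}
\begin{proof}
Consider the vectors whose $j$th coordinate has degree less than $p^jN$ for all $j$. By the homogeneity of the Witt polynomials, they form an additive group which contains $[f]-[t^N]$. This group is generated by the $V^j[bt^n]$ with $b\in B$ and $n<p^jN$. Since $V^j[bt^{nq^\nu}]=V^j[b]\cdot[t]^{nq^\nu/p^j}$, a monic $\widetilde f$ of the stated degree exists.

If the $b_n$ lie in $V^j\WW(B)$ and have $j$th coordinates $b_{n,j}$, then $\sum b_n[t]^n$ has $j$th coordinate $\sum b_{n,j}t^{np^j}$. This gives uniqueness, and functoriality follows.
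\end{proof}

For $f=\prod_{l=1}^N(t+\xi_l)$ and $a\in A$, put:
$$\rho_f(a)=\prod_{l=1}^Na(\xi_l).$$
This is a polynomial in the coefficients of $f$. If all the $\xi_l$ are roots of one prime $P$, the formula $\cb(a)=[\rho_f(a)]$ defines a character $\chi$ of $\Delta$ of type $N$, which we call {\it the character of $f$}. This applies in particular when $f$ is irreducible over a finite extension of $\F_q$. The character of $(t+\theta)^N$ is $\omega_P^{-N}$.

\begin{Proposition}\label{model}
Let $E$ be a finite extension of $\F_{q^d}$, and let $f\in E[t]$ have character $\chi\neq1$. Put $\Lambda=\WW(E)$ and $D=D(\widetilde f)$.\par
\noindent (1) We have $\Hom_W(T_p(\chi),\Lambda)\simeq(D/\Lambda e)^{\bij}$, and the transpose of $\gamma$ corresponds to $\tau$.\par
\noindent (2) We have $\Hom_W(Cl(O_{K_P})_p(\chi),\Lambda)\simeq\Ker(\tau-1\mid D)/\Lambda e$.
\end{Proposition}
\begin{proof}
Let $\mathcal P$ be the projective line over $\WW(\F_q)$ with coordinate $t$. We identify its special fibre with the curve of $k$ by $t=-T$. Both have the same \'etale site. The lift $\sigma:t\mapsto t^q$ of the $q$th power map extends uniquely to every \'etale $\mathcal P$-scheme. Let $m$ be the rank of $D$. With tensor products over $\WW(\F_q)$, put:
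$$\mathcal E'=\mathcal O(-(m+1)\infty)\otimes\Lambda,\qquad
\mathcal E=\begin{cases}\mathcal O(-m\infty)\otimes\Lambda&\text{if $\chi$ is even,}\\ \mathcal E'&\text{if $\chi$ is odd.}\end{cases}$$
The operator $\tau=\widetilde f\cdot(\sigma\otimes1)$ acts on both sheaves. They have no non-zero global sections, and $H^1(\mathcal E')=D$, $H^1(\mathcal E)=D/\Lambda e$.

We need three standard facts on a vector bundle with a $\sigma$-linear endomorphism $\tau$:\par
\noindent - $1-\tau$ is surjective for the \'etale topology,\par
\noindent - the stalk of its kernel at an $\Fb$-point $x$ is the kernel of $1-\tau$ on the fibre at the Teichm\"uller lift of $x$,\par
\noindent - this kernel is locally constant where the linearization of $\tau$ is invertible.\par
\noindent Modulo $p$, the first two hold because $1-\tau$ is an \'etale endomorphism of the bundle, and one then filters by the powers of $p$. The third is part of \cite{KAT}, Proposition 4.1.1.

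Let $\mathcal K$ and $\mathcal K'$ be the kernels of $1-\tau$ on $\mathcal E$ and $\mathcal E'$. Let $x$ lie above a prime $Q$ of degree $n$, so that $Q(-x)=0$. The fibre at $[x]$ is $\WW(\Fb)\otimes\Lambda=\WW(\Fb\otimes_{\F_q}E)$. By Lemma \ref{lift}, on this fibre:
$$\tau^n=\Big[\prod_{l=0}^{n-1}f(x^{q^l})\Big]\sigma^n=[\rho_f(Q)]\,\sigma^n.$$
So $\mathcal K_x=0$ if $Q=P$. If $Q\neq P$, then $\mathcal K_x$ is free of rank one over $\Lambda$ by Lang's Theorem, and the Frobenius $\sigma^n$ acts on it by $\chi(Q)$. At $\infty$, the sheaf $\mathcal K'$ has zero stalk, while $\mathcal K$ is locally constant if $\chi$ is even. Therefore $\mathcal K$ is the direct image of the local system attached to $\chi$. In other words $\mathcal K=(\pi_*\Lambda\otimes\chi)^\Delta$, where $\pi$ is the covering defined by $K_P/k$.

As $|\Delta|$ is prime to $p$, we deduce $H^1(\mathbb P^1_{\Fb},\mathcal K)=\Hom_W(T_p(\chi),\Lambda)$. The sequence $0\to\mathcal K\to\mathcal E\to\mathcal E\to0$ identifies this group with the fixed points of $\tau\otimes\sigma$ in $(D/\Lambda e)^{\bij}\otimes\WW(\Fb)$. The transpose of $\gamma$ acts there by $1\otimes\sigma^{-1}$, that is, by $\tau\otimes1$. Choose $n$ with $\tau^n=1$ on $(D/\Lambda e)^{\bij}$, and let $\alpha$ generate a normal basis of $\WW(\F_{q^n})$ over $\WW(\F_q)$. Then $y\mapsto\sum_{l<n}\tau^ly\otimes\sigma^l\alpha$ is the isomorphism of (1).

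Over $\F_q$, class field theory and the same sequence give:
$$\Hom_W(Cl^0(K_P)_p(\chi),\Lambda)=H^1(\mathbb P^1_{\F_q},\mathcal K)=\Ker(\tau-1\mid D/\Lambda e).$$
This is (2) for odd $\chi$. For even $\chi$, a homomorphism factors through $Cl(O_{K_P})_p(\chi)$ exactly when its class restricts to zero at the point $\infty$. Since $\mathcal K/\mathcal K'$ is the restriction of $\mathcal K$ to that point, these classes form the image of $H^1(\mathbb P^1_{\F_q},\mathcal K')=\Ker(\tau-1\mid D)$.
\end{proof}

Taking $\nu=1$, and using (\ref{Y}) and Lemma \ref{subst}, we obtain:

\begin{Corollary}\label{modp}
The algebraic multiplicity of the eigenvalue $1$ of $\tau$ on $D(f)/Ee$ is $\deg_Xg(X,\cb)$. Its geometric multiplicity is the rank of $Cl^0(K_P)_p(\chi)$.
\end{Corollary}

\section{Class Groups of Large Rank}

\begin{Proposition}\label{seed}
Let $c\in\Z/(q-1)\Z$ and $r\geq1$. There exist a prime $P$ and a character $\chi$, of type $c$ and of order greater than $r$, such that $Cl^0(K_P)_p(\chi)$ has rank at least $r$.
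\end{Proposition}
\begin{proof}
Note that $\rho_f(T)=f(0)$. By Corollary \ref{modp}, it suffices to find a monic $f$, irreducible over some finite extension of $\F_q$, such that $\deg f\equiv c\pmod{q-1}$, $f(0)$ is non-zero of order greater than $r$, and $\dim\Ker(\tau-1\mid D(f))>r$.

Suppose first that $q\geq3$. Let $n\geq2$ and $b=q^n-1$. The interval $[qb-q,\,qb+q-2]$ contains two integers of the class $c$ which differ by $q-1$. One of them, say $N$, is prime to $p$. We have $N>2b$. Put:
$$f=t^N+t^{2b}+t^b+\zeta.$$
If $\zeta$ is an indeterminate, the inertia group of $f$ at the pole of $\zeta$ is generated by an $N$-cycle. So $f$ is irreducible over $\F_q(\zeta)$ for infinitely many $\zeta\in\Fb^*$, and we choose one of order greater than $r$.

Let $I$ be the set of integers having $n$ digits in base $q$, all in $\{1,2\}$ and not all equal. For $i\in I$ we have $b/(q-1)<i<2b/(q-1)\leq b$, so $t^{-i}$ is a basis vector of $D(f)$. If $a$ is the leading digit of $i$, then $i'=qi-ab\in I$ is obtained by rotating the digits of $i$. The four terms of $f(t)t^{-qi}$ are $t^{N-qi}$, $t^{-i'}$, and multiples of two monomials $t^{-i'+jb}$ with $j\neq0$. Now:
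$$N-qi\geq0,\qquad b-i'>0,\qquad i'+b\geq\frac{qb}{q-1}+1>\frac N{q-1}.$$
Hence $\tau t^{-i}=t^{-i'}$ in $D(f)$. Each orbit of the rotation gives a fixed vector, and there are at least $(2^n-2)/n$ orbits. We take $n$ large.

Now let $q=2$. Take $\zeta$ of order $3^h>r$, $b=3^n$ and $f=t^b+\zeta$. Since $2$ is a primitive root modulo every power of $3$, $f$ is irreducible over $\F_2(\zeta)$. For $0<i<b$, we have $\tau t^{-i}=\zeta t^{-2i}$ if $i<b/2$, and $\tau t^{-i}=t^{-(2i-b)}$ otherwise. The elements of order $3^j$ of $\Z/b\Z$ form one orbit under doubling, and $3^{j-1}$ of them are less than $b/2$. The product of the coefficients along this orbit is thus $\zeta^{3^{j-1}}$. So each $j$ with $h<j\leq n$ gives a fixed vector, and we take $n>h+r$.
\end{proof}

\section{Deformations of Characters}

In this section $E$ is a finite extension of $\F_q$, $\theta\in E$ has degree $d$ over $\F_q$, and $\wp=t+\theta$. We fix $i\geq1$ such that:
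\begin{equation}\label{distinct}
0,\ i,\ pi,\ \dots,\ p^{\nu-1}i\quad\text{are distinct modulo }q^d-1.
\end{equation}
The polynomials $\wp^N$ with $N\equiv i\pmod{q^d-1}$ all have the same character. We will show that, for large $N$, every deformation of the corresponding matrix which fixes $e$ comes from a deformation of $\wp^N$.

For $0\leq j<\nu$, put $F_j=\wp^{ip^j}$, $m_j=\dim D(F_j)$ and $H_j=D(F_j)^{\bij}$, and write $\tau_j$ for the operator of $F_j$. Choose $n$ such that $E\subset\F_{q^n}$ and $\tau_j^n=1$ on $H_j$ for all $j$. For $y\in E((1/t))$ we have $\tau_j^ny=G_jy^{q^n}$, where:
$$G_j=\prod_{l=0}^{d-1}\big(t+\theta^{q^{-l}}\big)^{q^lip^j(q^n-1)/(q^d-1)}.$$
By (\ref{distinct}), no zero of $G_j$ has multiplicity divisible by $q^n-1$, and the valuations $v_\wp(G_j)$ are distinct modulo $q^n-1$.

The operator $\tau_j^n-1$ is bijective on $t^{-m_j-1}E[[1/t]]$. So each $z\in H_j$ has a unique representative $z_\infty\in t^{-1}E[[1/t]]$ such that $r_z=\tau_j^nz_\infty-z_\infty$ is a polynomial. We put:
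$$\widehat z=\sum_{l\geq0}\tau_j^{nl}r_z\in E[[\wp]].$$
The series converges because $\wp$ divides $G_j$. The map $z\mapsto\widehat z$ is $E$-linear, and:
\begin{equation}\label{AS}
\widehat z-G_j\widehat z^{\,q^n}=r_z.
\end{equation}
Let $\mathcal B_j\subset H_j$ lift a basis of $H_j/Ee$.

\begin{Lemma}\label{indep}
The series $\widehat z$, for $0\leq j<\nu$ and $z\in\mathcal B_j$, are linearly independent over $E(t)$ in $E((\wp))/E(t)$.
\end{Lemma}
\begin{proof}
We use Artin's argument. Take a shortest relation $\sum_ac_a\widehat z_a\in E(t)$, with $z_a\in\mathcal B_{j(a)}$ and $c_1=1$. Raise it to the power $q^n$ and use (\ref{AS}). By minimality:
$$c_a^{q^n-1}=G_{j(a)}/G_{j(1)}.$$
The valuations at $\wp$ show that all the $j(a)$ are equal to one $j$, and then $c_a\in E$. Thus $z=\sum c_az_a$ lies in $H_j\setminus Ee$, and $\widehat z\in E(t)$.

If $\widehat z$ had a pole at a finite place $v$, then (\ref{AS}) would give $v(G_j)=-(q^n-1)v(\widehat z)>0$, which is impossible. So $\widehat z$ is a polynomial, and $w=z_\infty+\widehat z$ represents $z$. But $G_jw^{q^n}=w$ and $w\neq0$, whence $\deg w=-\deg F_j/(q-1)$. This forces $z\in Ee$, a contradiction.
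\end{proof}

Let $N\geq i$ with $N\equiv i\pmod{q^d-1}$, and let $\delta\in E[t]$ have degree less than $N$. The operator $(\delta/\wp^N)\tau$ on $E((1/t))$ induces an operator on $D(\wp^{Np^j})$ which kills $e$. Composing it with $\Pi$, we get:
$$\partial_j(\delta)\in\Hom_E\big(D(\wp^{Np^j})^{\bij}/Ee,\ D(\wp^{Np^j})^{\bij}\big).$$

\begin{Lemma}\label{tangent}
For $N$ large, $(\partial_0,\dots,\partial_{\nu-1})$ maps the span of $\wp,\dots,\wp^{N-1}$ onto the product of these $\nu$ spaces.
\end{Lemma}
\begin{proof}
The polynomial $u=\prod_{l=1}^d(t+\theta^{q^l})^{q^{d-l}}$ satisfies $u(t^q)=\wp^{q^d-1}u$. Put $u_j=u^{p^j(N-i)/(q^d-1)}$. Multiplication by $u_j$ identifies $D(\wp^{Np^j})$ with:
$$E((1/t))\big/\big(u_jE[t]+t^{-m_j-1}E[[1/t]]\big),$$
and $\tau$ with $\tau_j$. This space maps onto $D(F_j)$, and $\tau_j$ is nilpotent on the kernel $E[t]/u_jE[t]$. So its bijective part is identified with $H_j$, compatibly with $e$ and $\Pi$. For $L$ large, the element corresponding to $z\in H_j$ is represented by:
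$$\tau_j^{nL}z_\infty=z_\infty+\sum_{l<L}\tau_j^{nl}r_z,$$
and the one corresponding to $\tau_j^{-1}z$ is represented by $\tau_j^{nL-1}z_\infty$.

Let $\varphi$ be a linear form on $H_j$. There is a unique polynomial $h_\varphi$ of degree less than $m_j$ such that $\varphi(\Pi y)$ is the coefficient of $t^{-1}$ in $h_\varphi y$ for all $y\in D(F_j)$. Let $\max_jm_j<a<N$. Then $\varphi\big(\partial_j(\wp^{N-a})\tau_j^{-1}z\big)$ is the coefficient of $t^{-1}$ in $h_\varphi\wp^{-a}\tau_j^{nL}z_\infty$. The term $z_\infty$ contributes nothing, for reasons of degree. The rest is a rational function with no finite pole outside $\wp$. By the residue theorem:
$$\varphi\big(\partial_j(\wp^{N-a})\tau_j^{-1}z\big)=\text{the coefficient of }\wp^{a-1}\text{ in }h_\varphi\widehat z.$$

Let $j$ vary, let $z$ run through $\mathcal B_j$, and let $\varphi$ run through a basis of the dual of $H_j$. The finitely many series $h_\varphi\widehat z$ do not depend on $N$. By Lemma \ref{indep}, no non-trivial $E$-linear combination of them is a polynomial. Hence, for $N$ large, they remain independent when we keep only the coefficients of $\wp^{a-1}$ with $\max_jm_j<a<N$. This is the required surjectivity.
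\end{proof}

Fix such an $N$. Put $f_0=\wp^N$, $\Lambda=\WW(E)$ and $H=D(\widetilde f_0)^{\bij}$. This is a free $\Lambda$-module, and $e$ is either zero or part of a basis. Let $\Theta_0$ be the restriction of $\tau$ to $H$, and put $R=\WW(E[[\varepsilon]])$.

\begin{Proposition}\label{versal}
Let $\Theta$ be an endomorphism of $H\otimes_\Lambda R$ which fixes $e$ and reduces to $\Theta_0$ at $\varepsilon=0$. There exist a polynomial:
$$f=\wp^N+x_{N-1}\wp^{N-1}+\dots+x_1\wp+\varepsilon,\qquad x_l\in\varepsilon E[[\varepsilon]],$$
and a $\tau$-stable decomposition $D(\widetilde f)=H'\oplus D'$, such that $(H',\tau,e)\simeq(H\otimes R,\Theta,e)$ and $\tau-1$ is bijective on $D'$.
\end{Proposition}
\begin{proof}
We first take $f=\wp^N+\sum_{l<N}x_l\wp^l$ over $S=E[[x_0,\dots,x_{N-1}]]$. The ring $\WW(S)$ is local and profinite. So $\Pi=\lim\tau^{n!}$ exists on $D(\widetilde f)=D(\widetilde f_0)\otimes_\Lambda\WW(S)$, and $\tau-1$ is bijective on its kernel. Choose a basis $(y_a)$ of $H$, containing $e$ if $e\neq0$. By Nakayama's Lemma the $\Pi y_a$ form a basis of the image of $\Pi$. Let $\Theta(x)$ be the matrix of $\tau$ in this basis.

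Consider the Witt coordinates of the entries of $\Theta(x)-\Theta_0$, omitting the column of $e$, which is zero. They lie in the maximal ideal of $S$. We claim that, together with $x_0$, they have independent linear parts. Granting this, they are part of a regular system of parameters. There is then a local $E$-homomorphism $S\to E[[\varepsilon]]$ which sends $x_0$ to $\varepsilon$ and $\Theta(x)$ to $\Theta$, and the Proposition is proved.

To prove the claim, specialize to $f=f_0+\eta\delta$ over $E[\eta]$, where $\eta^2=0$. For any $\F_q$-algebra $B$ we have $\WW(B[\eta])=\WW(B)\oplus\WW(\eta B)$. The ideal $\WW(\eta B)$ has square zero, its addition is coordinatewise, and $a\cdot V^j[\eta b]=V^j[\eta a_0^{p^j}b]$ for $a=(a_0,a_1,\dots)\in\WW(B)$. So we have ring homomorphisms:
$$w_j:\WW(B[\eta])\to B[\eta],\qquad a+(\eta b_0,\dots,\eta b_{\nu-1})\mapsto a_0^{p^j}+\eta b_j.$$
A comparison of ghost components gives the universal identity:
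$$[a+\eta b]=[a]+\sum_jV^j[\eta a^{p^j-1}b].$$
Apply $w_j$, with $B=E[t]$, to the equation defining $\widetilde f$. Since $w_j([t])=t^{p^j}$, we get:
$$w_j(\widetilde f)=F(t^{q^\nu/p^j}),\qquad\text{where }F=\wp^{Np^j}(1+\eta\delta/\wp^N).$$
By Lemma \ref{subst}, $w_j(\Theta(x))$ is the matrix of $\tau$ on $D(F)^{\bij}$ in the basis $(\Pi y'_a)$, where $(y'_a)$ is the basis of $D(\wp^{Np^j})^{\bij}$ which corresponds to $(w_j(y_a))$.

On $D(F)$ write $\tau=\tau'+\eta\tau''$ and $\Pi=\Pi'+\eta\Pi''$. From $\Pi^2=\Pi$ we get $\Pi'\Pi''\Pi'=0$. Therefore:
$$\Pi'(\Pi y'_a)=y'_a,\qquad\Pi'(\tau\Pi y'_a)=\tau'y'_a+\eta\,\partial_j(\delta)y'_a.$$
So the $j$th Witt coordinates of the entries of $\Theta(x)-\Theta_0$ form the matrix of $\eta\,\partial_j(\delta)$. The claim now follows from Lemma \ref{tangent}.
\end{proof}

\section{Independence of the Two Criteria}

We keep the notations $\Lambda=\WW(E)$ and $R=\WW(E[[\varepsilon]])$, and put $K=E((\varepsilon))$. Let $H$ be a free $\Lambda$-module of finite rank, and let $e\in H$ be zero or part of a basis. Let $U=\Lambda e\oplus\Lambda e_1\oplus\dots\oplus\Lambda e_\lambda$, where the $e_a$ are free generators. Let $Z$ and $Z_0$ be endomorphisms of $H$ and $U$ which kill $e$. We assume that, for all $a$:
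$$Z_0e_a\in\Lambda e+\Lambda e_1+\dots+\Lambda e_{a-1}+pU.$$

\begin{Lemma}\label{matrix}
Suppose that $\dim_E\Ker(Z\mid H/pH)>\nu\lambda$. Then there exist an endomorphism $Z'$ of $H\otimes R$, which kills $e$ and reduces to $Z$ at $\varepsilon=0$, and a split injection $\iota:U\otimes\WW(K)\to H\otimes\WW(K)$, such that $\iota e=e$, $Z'\iota=\iota Z_0$, and $Z'$ is bijective on the cokernel of $\iota$.
\end{Lemma}
\begin{proof}
Put $x=[\varepsilon]$ and $\varpi=px^{-\lambda}$. As $\varpi^\nu=0$, the sum $R'=\sum_{j<\nu}R\varpi^j$ is a subring of $\WW(K)$. Choose a basis of $H$ which contains $e$ (if $e\neq0$) and further vectors $v_{a,j}$, for $1\leq a\leq\lambda$ and $0\leq j<\nu$, with $Zv_{a,j}\in pH$. Put $e'_a=x^ae_a$, and define $\iota$ by:
$$\iota e=e,\qquad\iota e'_a=\sum_{j<\nu}\varpi^jv_{a,j}.$$
Replacing each $v_{a,0}$ by $\iota e'_a$ gives a new basis of $H\otimes\WW(K)$, so $\iota$ is split injective.

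In $Z_0e'_a$, the coefficients of $e$ and of the $e'_b$ with $b<a$ lie in $xR$. For $b\geq a$, the coefficient of $e'_b$ lies in $px^{a-b}\Lambda\subset xR'$. Moreover $Z\iota e'_a\in pR'H\subset xR'H$. So there are $h_{a,j}\in H\otimes R$ with:
$$\iota Z_0e'_a-Z\iota e'_a=x\sum_{j<\nu}\varpi^jh_{a,j}.$$
Put $Z_1v_{a,j}=Zv_{a,j}+xh_{a,j}$, and $Z_1=Z$ on the other vectors of the first basis. Then $Z_1\iota=\iota Z_0$.

Let $J$ be the projection which kills $e$ and the $\iota e'_a$, and fixes the other vectors of the new basis. In the first basis it has entries in $R'$, so $x^lJ$ has entries in $xR$ for $l$ large. Take $Z'=Z_1+x^lJ$. The determinant of $Z'$ on the cokernel of $\iota$ has image $\psi(\varepsilon^l)$ in the residue field $K$, for a fixed monic $\psi\in K[X]$. It is therefore a unit for $l$ large.
\end{proof}

\begin{Theorem}\label{iwasawa}
Let $c\in\Z/(q-1)\Z$, $\lambda\geq0$ and $\nu\geq1$. Put $\mathcal Y=(\Wb/p^\nu\Wb)^\lambda$. Let $\Phi$ be an automorphism of $\mathcal Y$ such that $\Phi-1$ is nilpotent, and let $v\in\mathcal Y$, with $v=0$ if $c\neq0$. For infinitely many primes $P$ there is a character $\chi\neq1$ of type $c$ such that:\par
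\noindent - $Y(\chi)\otimes_W\Wb/p^\nu\Wb\simeq\mathcal Y$, with $\gamma$ acting as $\Phi$,\par
\noindent - $Cl(O_{K_P})_p(\chi)\otimes_W\Wb/p^\nu\Wb\simeq\mathcal Y/\big((\Phi-1)\mathcal Y+\Wb v\big)$.
\end{Theorem}
\begin{proof}
Apply Proposition \ref{seed} with $r>\max(\nu\lambda,p^\nu)$. We get a prime $P_0$, with root $\theta$, and a character $\omega_{P_0}^{-i}$ of type $c$, with $i\geq1$. Its order exceeds $p^\nu$, so (\ref{distinct}) holds. Choose a finite field $E\supset\F_q(\theta)$ such that $\Phi$ and $v$ are defined over $\Lambda=\WW(E)$. Choose $N$ as in section 4, and prime to $p$. Let $H$ and $\Theta_0$ be as in Proposition \ref{versal}, and put $Z=\Theta_0-1$. By Lemma \ref{subst} we have $H/pH\simeq D(\wp^N)^{\bij}$. Geometric multiplicities do not increase on passing to a quotient, so Corollary \ref{modp} gives $\dim\Ker(Z\mid H/pH)\geq r$.

Put $U=\Lambda e\oplus\Hom_\Lambda(\Lambda^\lambda,\Lambda)$, and:
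$$Z_0e=0,\qquad Z_0\varphi=\varphi(v)e+\varphi\circ(\Phi-1).$$
Since $\Phi-1$ is nilpotent, there is a basis $e_1,\dots,e_\lambda$ of the kind required in Lemma \ref{matrix}. That Lemma gives $Z'$, and Proposition \ref{versal}, applied to $\Theta=1+Z'$, gives $f\in E[[\varepsilon]][t]$. Over the local ring $\WW(K)$, the module $D(\widetilde f)$ then has a basis, beginning with $e$ if $c=0$, in which:
\begin{equation}\label{block}
\tau-1=\begin{pmatrix}Z_0&*\\0&Z_2\end{pmatrix},\qquad Z_2\text{ invertible}.
\end{equation}

As a polynomial in $\wp$, $f$ is Eisenstein of degree $N$ prime to $p$. Its inertia group over $K$ is thus generated by an $N$-cycle, and none of its roots is algebraic over $\F_q$. In particular $\rho_f(a)\neq0$ for all non-zero $a\in A$. Choose $a_0\in A$ with $a_0(\theta)^i\neq0,1$. Reducing modulo $\varepsilon$, we see that $\rho_f(a_0)\neq1$.

Let $\Sigma$ be a finite set of primes. Let $B\subset K$ be the $E$-algebra generated by:\par
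\noindent - $\varepsilon$ and the coefficients of $f$,\par
\noindent - the Witt coordinates of the entries of the change of basis in (\ref{block}), of $Z_2$, and of the inverses of these two matrices,\par
\noindent - the inverses of $\rho_f(a_0)$, of $\rho_f(a_0)-1$, and of the $\rho_f(Q)$ for $Q\in\Sigma$.\par
\noindent Then (\ref{block}) holds over $\WW(B)$, and the Galois group of $f$ over the fraction field of $B$ contains an $N$-cycle. By Chebotarev's Theorem there is an $E$-homomorphism from $B$ onto a finite field over which the image $f_1$ of $f$ is irreducible. Let $P$ and $\chi$ be the prime and the character of $f_1$. Then $\chi$ has type $c$, and $\chi(a_0)\neq1$. Also $P\notin\Sigma$, because $\rho_{f_1}(P)=0$.

By functoriality, (\ref{block}) holds for $D=D(\widetilde f_1)$ over $\Lambda_1=\WW(E_1)$, where $E_1$ is a finite field containing the image of $B$ and the roots of $P$. So the largest submodule of $D/\Lambda_1e$ on which $\tau-1$ is nilpotent is $\Hom(\Lambda_1^\lambda,\Lambda_1)$, with $\tau$ acting as the transpose of $\Phi$. Furthermore:
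$$\Ker(\tau-1\mid D)/\Lambda_1e=\{\varphi:\ \varphi\circ(\Phi-1)=0,\ \varphi(v)=0\}.$$
We conclude by applying Proposition \ref{model}, taking $\Lambda_1$-duals, and extending scalars.
\end{proof}

The reduction modulo $p^\nu$ cannot be removed, since the eigenvalues of $\gamma$ are Weil numbers. The class groups, however, can be prescribed exactly.

\begin{Theorem}\label{main}
Let $q$ be any power of $p$, let $c\in\Z/(q-1)\Z$ and $\lambda\geq0$, and let $M$ and $M'$ be finite abelian $p$-groups. The following are equivalent.\par
\noindent (1) There exist a prime $P$ and a character $\chi\neq1$ of type $c$ such that:
$$Cl^0(K_P)_p(\chi)\simeq M\otimes W,\quad Cl(O_{K_P})_p(\chi)\simeq M'\otimes W,\quad\deg_Xg(X,\cb)=\lambda.$$
(2) Such a character exists for infinitely many primes $P$.\par
\noindent (3) $M'$ is isomorphic to the quotient of $M$ by a cyclic subgroup, which is trivial if $c\neq0$; the rank of $M$ is at most $\lambda$; and $\lambda=0$ if $M=\{0\}$.
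\end{Theorem}
\begin{proof}
Write $M=\bigoplus_{l=1}^r\Z/p^{a_l}\Z$ with $a_l\geq1$. Any element of $M\otimes W$ can be moved into $M$ by multiplying its coordinates by units. So (1) implies (3), by the relations recalled in section 1. Clearly (2) implies (1).

Assume (3). If $r\geq1$, let $\Phi-1$ be the block diagonal matrix over $\Z_p$ whose blocks are the scalars $p^{a_1},\dots,p^{a_{r-1}}$ and the companion matrix of $X^{\lambda-r+1}-p^{a_r}$. If $r=0$, take the empty matrix. Then $\Phi-1$ is nilpotent modulo $p$, and its cokernel is $M$. Let $v\in\Z_p^\lambda$ lift a generator of the given cyclic subgroup, with $v=0$ if $c\neq0$. Choose $\nu$ with $p^{\nu-1}M=\{0\}$, and apply Theorem \ref{iwasawa}.

By (\ref{Y}) we have $\deg_Xg(X,\cb)=\lambda$. Modulo $p^\nu$, the two class groups have the elementary divisors of $M$ and $M'$. None of these divisors equals $p^\nu$, so the class groups themselves have the same elementary divisors.
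\end{proof}

For example, for every $q$ and all $a,\lambda\geq1$, infinitely many primes $P$ have an even character $\chi$ with:
$$Cl(O_{K_P})_p(\chi)=\{0\},\quad Cl^0(K_P)_p(\chi)\simeq W/p^aW,\quad\deg_Xg(X,\cb)=\lambda.$$
In the other direction, $g(X,\cb)$ can have degree one while $Cl(O_{K_P})_p(\chi)\simeq W/p^aW$.

\section{Magic Numbers}

Let $P$ be a prime of degree $d$ with root $\theta$, and put $\theta_l=\theta^{q^l}$. The $q$-magic numbers between $1$ and $q^d-2$ are the positive integers:
$$i=(c+1)q^n-1,\qquad0\leq c\leq q-2,\quad0\leq n<d.$$
For such an $i$ we put:
$$v_l=\frac{(\theta_n-\theta_{l-1})^{c+1}}{\theta_0-\theta_l}\quad(1\leq l\leq n),\qquad Z(X)=\sum_{m=0}^nv_1\cdots v_mX^m.$$
Assertion (2) below can also be deduced from known formulas for twisted power sums (see \cite{PER}).

\begin{Proposition}\label{magic}
Let $i$ be a $q$-magic number, $1\leq i\leq q^d-2$.\par
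\noindent (1) The $W$-module $Cl^0(K_P)_p(\omega_P^{-i})$ is cyclic, and $g(X,\omega_P^i)$ has simple roots.\par
\noindent (2) The degree of $g(X,\omega_P^i)$ is the order of $Z(X)$ at $X=1$ if $c\neq0$, and one less if $c=0$.
\end{Proposition}
\begin{proof}
We may assume $n\geq1$, since for $n=0$ the module $D(f)$ below is zero. The character $\omega_P^{-i}$ is that of:
$$f=(t+\theta_n)^c\prod_{l=0}^{n-1}(t+\theta_l)^{q-1}=\frac{u(t^q)}{u(t)}\cdot\frac{(t+\theta_n)^{c+1}}{t+\theta_0},\qquad u=\prod_{l=1}^n(t+\theta_l).$$
Taking the coefficient of $t^{-1}$ in a product identifies the dual of $D(f)$ with the polynomials of degree less than $n$. These have the basis $h_l=u/(t+\theta_l)$, $1\leq l\leq n$. The transpose of $\tau$ is $h\mapsto\mathcal C(fh)$, where $\mathcal C(\sum a_jt^j)=\sum a_{qj+q-1}t^j$. The operator $\mathcal C$ kills the polynomials of degree less than $q-1$, and:
$$\mathcal C(u(t^q)y)=u\,\mathcal C(y),\qquad\mathcal C\Big(\frac1{t+\theta_l}\Big)=\frac1{t+\theta_{l+1}}.$$
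Decomposing $(t+\theta_n)^{c+1}/\big((t+\theta_0)(t+\theta_l)\big)$ into partial fractions, we find:
$$\mathcal C(fh_l)=-\frac{(\theta_n-\theta_0)^{c+1}}{\theta_0-\theta_l}\,h_1+\frac{(\theta_n-\theta_l)^{c+1}}{\theta_0-\theta_l}\,h_{l+1}.$$
The last term is absent for $l=n$, and non-zero for $l<n$. So $h_1$ is a cyclic vector, and the eigenspaces of $\tau$ have dimension at most one. Expanding the determinant gives $\det(1-X\tau)=Z(X)$. Corollary \ref{modp} now yields the cyclicity and (2). Finally, if $Cl^0(K_P)_p(\chi)$ is cyclic then $g(X,\cb)$ has simple roots (\cite{ANG}, Proposition 4.3).
\end{proof}

Angl\`es also asked about a weak form of Goss's conjecture. By \cite{ANG}, Proposition 5.3, it says that $\deg_Xg(X,\omega_P^i)$ equals the rank of $Cl^0(K_P)_p(\omega_P^{-i})$. Proposition \ref{magic} shows that the two forms are equivalent for each $P$ and each $q$-magic $i$. So the next result refutes both.

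\begin{Proposition}\label{goss}
For every $q=p^s\geq5$ there exist a prime $P$ and a $q$-magic number $i$, $1\leq i\leq q^{\deg P}-2$, such that $\deg_Xg(X,\omega_P^i)\geq2$. If $s\geq2$ and $p\nmid s$, they can be chosen with $\deg_Xg(X,\omega_P^i)\geq s$.
\end{Proposition}
\begin{proof}
Let $1\leq h\leq s$ and $h'=h/\gcd(h,s)$. Let $y$ generate a normal basis of $\F_{p^h}$ over $\F_{p^h}\cap\F_q$, and let $P$ be the minimal polynomial of a solution of $\theta^q-\theta=y$. The element $y$ has degree $h'$ over $\F_q$, and $\theta_{h'}-\theta_0$ is its trace, which lies in $\F_q^*$. Hence $d=ph'$.

Take $n=d-1$ and $c=q-p^h$. For $0<l<d$ we have $\theta_0-\theta_l\in\F_{p^h}^*$, so:
$$v_l^q=(\theta_0-\theta_l)^{c+1-q}=1,\qquad Z(X)=\frac{X^d-1}{X-1}.$$
Thus $g(X,\omega_P^i)$ has degree $p^{v_p(d)}-1$ if $h<s$, and $p-2$ if $h=s$. We choose $h$ as follows:\par
\noindent - if $s=1$, then $h=1$ gives the degree $p-2\geq3$ (this is an example of \cite{NG1}),\par
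\noindent - if $s\geq2$ and $p$ is odd, then $h=1$ gives $p-1\geq2$,\par
\noindent - if $s\geq2$ and $p\nmid s$, then the power $h$ of $p$ with $h<s<ph$ gives $ph-1\geq s$,\par
\noindent - if $p=2$ and $s$ is not a power of $2$, then $h=2^{v_2(s)+1}$ gives $3$.

There remains the case $q=16^w$, with $w$ a power of $2$. Let $\xi\in\Fb^*$ have order $25$. Then $\zeta=\xi^{q-1}=\xi^{15w}$ has order $5$, and $\alpha=\zeta^2+\zeta^3$ has order $3$. Take $\theta=\alpha^2\xi$, so that $\theta_l=\zeta^l\theta$ and $d=5$. Take $n=3$, and let $c$ be the least positive integer with $c\equiv1\pmod3$ and $c\equiv10w\pmod{25}$. We have $c\leq q-2$, because $c=10$ if $w=1$ and $c<75$ in general. Now:
$$\zeta\theta^c=\alpha^2,\qquad1+\zeta=\zeta^3\alpha,\qquad1+\zeta^2=\zeta\alpha^2,\qquad1+\zeta^3=\zeta^4\alpha^2.$$
It follows that $(v_1,v_2,v_3)=(\alpha^2,\alpha,\alpha^2)$. Hence $Z(X)=(1+X)^2(1+\alpha^2X)$, and the degree is $2$.
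\end{proof}

These constructions give nothing for $q=2,3,4$, and they give only finitely many counterexamples for each $q\geq5$. We do not know whether Goss's conjecture holds for the three remaining fields, or whether it can fail infinitely often for a fixed $q$.

\begin{thebibliography}{99}
\bibitem{AND} G. W. Anderson, An elementary approach to L-functions mod $p$, J. Number Theory {\bf 80} (2000), 291--303.
\bibitem{ANG} B. Angl\`es, On L-functions of cyclotomic function fields, J. Number Theory {\bf 116} (2006), 247--269. Statements are numbered as in the preprint arXiv:math/0502130 of February 2005.
\bibitem{AT} B. Angl\`es and L. Taelman, On a problem \`a la Kummer-Vandiver for function fields, J. Number Theory {\bf 133} (2013), 830--841.
\bibitem{GOS} D. Goss, {\it Basic Structures of Function Field Arithmetic}, Springer, 1996.
\bibitem{GL} A. Grishkov and D. Logachev, Resultantal varieties related to zeroes of L-functions of Carlitz modules, Finite Fields Appl. {\bf 38} (2016), 116--176.
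\bibitem{KAT} N. Katz, $p$-adic properties of modular schemes and modular forms, in {\it Modular Functions of One Variable III}, Lecture Notes in Math. {\bf 350}, Springer, 1973, 69--190.
\bibitem{NG1} D. Niedbala Giraudin, An infinite family of counterexamples to Goss's conjecture on L-functions of cyclotomic function fields, arXiv:2609.37466 (2026).
\bibitem{NG2} D. Niedbala Giraudin, Explicit twists of the Carlitz module and of its tensor powers with unbounded analytic rank, arXiv:2610.00379 (2026).
\bibitem{PEL} F. Pellarin, Values of certain L-series in positive characteristic, Ann. of Math. {\bf 176} (2012), 2055--2093.
\bibitem{PER} R. Perkins, Explicit formulae for L-values in positive characteristic, Math. Z. {\bf 278} (2014), 279--299.
\bibitem{SER} J.-P. Serre, Zeta and L functions, in {\it Arithmetical Algebraic Geometry}, Harper and Row, 1965, 82--92.
\end{thebibliography}
\end{document}
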